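\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lmm}[defi]{Lemma}

\newcommand{\Bimod}{\mathrm{Bimod}}
\newcommand{\Ibimod}{\mathrm{Ibimod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bT}{\mathbb{T}}

\begin{document}

\title{Model category structures for (infinitesimal) bimodules over an operad, without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Ducoulombier, Fresse and Turchin on the projective and Reedy model categories of bimodules and infinitesimal bimodules over topological operads. It covers existence, explicit fibrant replacements, properness, the description of Reedy cofibrations, derived mapping spaces and change of operads. No pushout of bimodules is ever computed. In particular, relative left properness follows from a transfer of structure and a retract argument. The Reedy structures are obtained without assuming that the operads are well-pointed.
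\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper gives a simpler proof of the main results of Ducoulombier, Fresse and Turchin \cite{DFT}. Let $P$, $Q$ and $O$ be topological operads. The $(P\text{-}Q)$-bimodules and the infinitesimal $O$-bimodules form \textit{projective} model categories $\Sigma\Bimod_{P\,;\,Q}$ and $\Sigma\Ibimod_O$, in which weak equivalences and fibrations are detected in each arity. Suppose that $Q$ and $O$ are \textit{reduced}, so that $Q(0)=O(0)=\ast$. An element of a module can then be restricted to any subset of its inputs. The matching objects of these restrictions define the fibrations of the \textit{Reedy} model categories $\Lambda\Bimod_{P\,;\,Q}$ and $\Lambda\Ibimod_O$. The latter are modelled on Fresse's theory of reduced operads \cite{Fre2}, and they are used to deloop the towers of manifold calculus.

The only proof of the whole theory known to us is the original one. It starts from descriptions of free bimodules and of pushouts by labelled trees, and it has two long steps. The Reedy structure is deduced from a fibrant coresolution indexed by trees, whose fibrancy requires equivariant cell decompositions \cite[Section 3.1.1 and Appendix A.2]{DFT}. Relative left properness is deduced from a double filtration of a pushout, together with a study of the decomposable elements of a cofibrant operad and pushout product lemmas for actions of monoids \cite[Sections 1.5, 2.2.1 and Appendix A.1]{DFT}. Related properness theorems for algebras over a cofibrant operad are due to Spitzweck \cite{Spi}, Muro \cite{Mur} and Carmona \cite[Proposition 4.29]{Car}. These also analyse cell attachments by means of trees, and their cofibrancy hypothesis does not cover Reedy cofibrant operads.

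Our argument for left properness goes in the opposite direction. We forget the right action and the symmetric groups, and we factor the given pushout square, as a square of sequences of spaces, through a weak equivalence. The cofibrancy of $P$ lets us put left actions on the two new terms. The universal property of the pushout then exhibits the map under study as a retract of that weak equivalence. For the Reedy structure, we note that attaching a Reedy cell amounts to attaching one projective cell once the action of $Q(0)$ is forgotten. The model structure is therefore available before any coresolution, and a cobar construction provides a coresolution afterwards.

Here is the statement that we prove. Every item also holds for $r$-truncated objects, and $Q$, $O$ are understood to be reduced whenever the letter $\Lambda$ appears.

\begin{itemize}[leftmargin=12pt,itemsep=4pt]
\item[$\blacktriangleright$] Sections \ref{ss:proj}, \ref{ss:reedy} and \ref{ss:fibrant}: The four model structures exist and are cofibrantly generated, with no further hypothesis on the operads. Every object is projectively fibrant. An explicit Reedy fibrant replacement is given by $M^f(n)=\mathrm{holim}_{S\subseteq[n]}M(S)$.
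\item[$\blacktriangleright$] Sections \ref{ss:proper} and \ref{ss:comparison}: All four are right proper. Let $Q$ and $O$ be componentwise cofibrant. Then both structures on infinitesimal bimodules are left proper. If $P$ is projectively or Reedy cofibrant, both structures on bimodules are left proper relative to the componentwise cofibrant objects. If one only assumes that $P_{>0}$ is cofibrant, they are left proper relative to those objects for which, in addition, $P(0)\to M(0)$ is a cofibration.
\item[$\blacktriangleright$] Section \ref{ss:cof}: The Reedy cofibrations are exactly the maps that become cofibrations in $\Sigma\Bimod_{P\,;\,Q_{>0}}$, respectively in $\Sigma\Ibimod_{O_{>0}}$.
\item[$\blacktriangleright$] Section \ref{ss:comparison}: The identity is a Quillen equivalence from each projective structure to the corresponding Reedy structure, and the derived mapping spaces agree.
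\item[$\blacktriangleright$] Sections \ref{ss:ext} and \ref{ss:comparison}: Weak equivalences $P\to P'$, $Q\to Q'$ and $O\to O'$ induce Quillen equivalences for both structures, provided that $P$, $P'$ are $\Sigma$-cofibrant and $Q$, $Q'$, $O$, $O'$ are well-pointed (for instance, componentwise cofibrant). If the operads and the bimodules are all empty, or all a point, in arity zero, then $P$ and $P'$ need only be well-pointed (Remark \ref{r:empty} and Section \ref{ss:reduced}).
\end{itemize}

This contains the list of results in the introduction of \cite{DFT}, as well as the more general form of relative left properness in \cite[Sections 2.2.1 and 3.1.3]{DFT}. In that paper the Reedy structures require $Q$ and $O$ to be well-pointed. We do not revisit the complements to that list, such as the Boardman--Vogt resolutions.

Several ingredients are borrowed. Transferring an algebra structure by means of the endomorphism operad of a diagram is a method of Rezk \cite{Rez} and Berger--Moerdijk \cite[Theorem 3.5]{BM}; see also \cite[Section 7]{Fre3} and, for factorizations, \cite[Lemma 6.1]{JY}. What we add is its application to a pushout square, and its extension to operads that are cofibrant only in positive arities. The fact that forgetting $Q(0)$ preserves colimits and free objects is observed in \cite[Section 3]{DFT}, and Fresse \cite{Fre2} already builds the Reedy structure on operads without a coresolution. Our two inductions on the arity are shortened forms of those in \cite[Theorem 8.4.12]{Fre2} and \cite[Section 3.1.2]{DFT}, with a subobject in place of the skeleton and coskeleton functors. As a diagram of restrictions, $M^f$ is a variant of the cubical construction of \cite[Section 1.3]{DFT}. Finally, the existence and invariance of the projective structures are instances of theorems on colored operads \cite{BM2}. We prove them directly, by Quillen's path object argument and by May's bar construction \cite{May} (compare \cite{Har}).

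\medskip
\noindent\textbf{Organization of the paper:} The first section sets up a common framework for the two kinds of modules and their truncations. The second section treats the projective structure and contains the main new step, Proposition \ref{p:transfer}. The third section treats the Reedy structure. No result of \cite{DFT} is used.

\medskip
\noindent\textbf{Notation:} As in \cite{DFT}, spaces are $k$-spaces with no separation axiom, and they carry the Quillen model structure \cite[Section 2.4]{Hov}. This category is cartesian closed and proper, it satisfies the pushout product axiom, and its cofibrations are closed embeddings. The inclusion of any point in a cofibrant space is a cofibration. Indeed, a cell complex can be rebuilt from any of its points, because $S^{d-1}\sqcup\{x\}\to D^d$ is a cofibration when $x$ is interior.

For an operad $P$, the operad $P_{>0}$ is obtained by emptying $P(0)$. We call $P$ \textit{well-pointed} if the inclusion of the unit in $P(1)$ is a cofibration, and \textit{$\Sigma$-cofibrant} if each $P(k)$ is a retract of a free $\Sigma_k$-cell complex. It is (projectively) \textit{cofibrant} if every operad map onto $P$ that is a componentwise acyclic fibration has a section. A \textit{Reedy cofibrant} operad is reduced and has $P_{>0}$ cofibrant \cite[Theorem 8.4.12]{Fre2}.

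We fix $r\in\mathbb N\cup\{\infty\}$ and write $[n]=\{1,\dots,n\}$. A \textit{sequence} is a family of spaces $X(n)$, indexed by the integers $0\le n\le r$, with no group actions. Sequences form a model category $Seq$, with everything defined componentwise, and we put $\Map(X,Y)=\prod_n\Map(X(n),Y(n))$. For a cofibration $K\to L$ and a fibration $X\to Y$, the map
\begin{equation}\label{eq:sm7}
\Map(L,X)\longrightarrow \Map(K,X)\times_{\Map(K,Y)}\Map(L,Y)
\end{equation}
is a fibration, which is acyclic if one of the two given maps is. A space is regarded as a sequence concentrated in arity zero.

\section{The categories of (infinitesimal) bimodules}\label{s:setup}

\noindent\textit{$\bullet$ Modules as presheaves.} Let $\cR$ be the topological category with objects $[n]$, $n\le r$, and morphism spaces
\[
\cR(m,n)=\coprod_{\alpha\colon[m]\to[n]}\ \prod_{i\in[n]}Q(|\alpha^{-1}(i)|),
\qquad\text{respectively}\qquad
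\cR(m,n)=\coprod_{\alpha\colon[m]_+\to[n]_+}\ \prod_{i\in[n]_+}O(|\alpha^{-1}(i)|).
\]
In the second formula a base point is added and $\alpha$ preserves it. Composition is induced by that of the operad. The \textit{image} of a morphism is the set of elements of $[n]$ hit by $\alpha$. Let $\cE$ be the category of continuous presheaves on $\cR$, and let $h_n=\cR(-,n)$. In the first case the objects of $\cE$ are the ($r$-truncated) right $Q$-modules. In the second case they are the ($r$-truncated) infinitesimal $O$-bimodules \cite[Proposition 4.9]{AT}.

\medskip
\noindent\textit{$\bullet$ Bimodules as algebras.} For $S\subseteq[n]$ we identify $S$ with $[|S|]$ by the increasing bijection, and we write $X(S)$ for $X(|S|)$. The shuffle product (see \cite{DK})
\[
(X\otimes Y)(n)=\coprod_{S\sqcup S'=[n]}X(S)\times Y(S')
\]
is a closed symmetric monoidal structure on $Seq$, and it satisfies the pushout product axiom. Its symmetry exchanges the summands $(S,S')$ and $(S',S)$, so it needs no group actions. The same formula defines the usual tensor product of right $Q$-modules: a morphism over $\alpha$ acts on the two factors separately, and sends the summand $(S,S')$ to the summand $(\alpha^{-1}S,\alpha^{-1}S')$. The axioms of a $(P\text{-}Q)$-bimodule say that it is a $P$-algebra in $(\cE,\otimes)$; see \cite{Rez,Fre1}.

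From now on, $\cC$ is either the category of bimodules or the category of infinitesimal bimodules. We define $\cF\colon\cE\to\cC$ by
\[
\cF(N)=\coprod_{k\ge0}P(k)\times_{\Sigma_k}N^{\otimes k},\qquad\text{respectively}\qquad \cF(N)=N.
\]
In both cases $\cC$ is the category of algebras over the monad
\begin{equation}\label{eq:monad}
\bT X=\cF\Big(\coprod_n X(n)\times h_n\Big)
\end{equation}
on $Seq$. This monad is built from colimits and finite products. Since spaces are cartesian closed, it commutes with filtered colimits, reflexive coequalizers and geometric realizations. Hence $\cC$ is bicomplete, and these three constructions are componentwise in $\cC$. So are limits and the cotensors $M^K(n)=\Map(K,M(n))$.

\medskip
\noindent\textit{$\bullet$ Two forgetful functors.} We write $\cR^+$, $\cE^+$, $\cC^+$ and $h_n^+$ for the objects obtained by replacing $Q$ with $Q_{>0}$, or $O$ with $O_{>0}$. Thus $\cR^+$ consists of the morphisms $[m]\to[n]$ with image $[n]$. The operad $P$ is unchanged, and modules keep their component of arity zero. There are forgetful functors $V\colon\cC\to\cC^+$ and, for bimodules, $U\colon\cC\to Alg_P(Seq)$.

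\begin{lmm}\label{l:adjoint}
The functors $U$ and $V$ commute with $\cF$ and have right adjoints. The right adjoint of $V$ is given by $G(X)(n)=\Map_{\cE^+}(Vh_n,X)$.
\end{lmm}

\begin{proof}
The restrictions $\cE\to Seq$ and $\cE\to\cE^+$ have right adjoints, namely the right Kan extensions. This settles the infinitesimal case. For right modules, both restrictions are strong symmetric monoidal, so they commute with $\cF$. Their right adjoints are then lax symmetric monoidal, with monoidal unit and counit \cite{Kel}, and so the adjunctions pass to $P$-algebras.
\end{proof}

\section{The projective model category of (infinitesimal) bimodules}

\subsection{The model category structure}\label{ss:proj}

A map in $\cC$ is a \textit{weak equivalence} if it is one in $Seq$. By the recognition theorem \cite[Theorem 2.1.19]{Hov}, two sets of maps $I$ and $J$ generate a model structure with these weak equivalences as soon as the following conditions hold:
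\begin{itemize}
\item[$(i)$] the $I$-injective maps are exactly the $J$-injective weak equivalences;
\item[$(ii)$] the domains of $I$ and $J$ are small relative to the $I$-cofibrations;
\item[$(iii)$] relative $J$-cell complexes are weak equivalences.
\end{itemize}

\begin{thm}\label{t:proj}
For arbitrary operads, $\cC$ has a cofibrantly generated model structure $\Sigma\cC$ whose weak equivalences and fibrations are those of $Seq$. All its objects are fibrant.
\end{thm}

For condition $(ii)$ we use the classifier of partial maps with closed domain \cite{BB}.

\begin{lmm}\label{l:embedding}
If $M\to N$ has the left lifting property in $\cC$ with respect to componentwise acyclic fibrations, then each map $M(n)\to N(n)$ is an embedding.
\end{lmm}

\begin{proof}
For a space $X$, give $X\cup\{\infty\}$ the topology whose proper closed sets are the closed subsets of $X$, and let $\widehat X$ be the associated $k$-space. It contains $X$ as a closed subspace, and a map $Y\to\widehat X$ is the same as a map to $X$ from a closed subspace of $Y$. The projection $X\times\{0\}\to X$ therefore defines a contraction $\widehat X\times[0,1]\to\widehat X$.

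The spaces $\widehat{M(n)}$ form an object $\widehat M$ of $\cC$, in which an operation takes the value $\infty$ whenever one of its module arguments does. The operations are continuous by the universal property. The axioms hold because the same variables occur on both sides of each of them. As $\widehat M\to\ast$ is an acyclic fibration, the embedding $M\to\widehat M$ factors through $M\to N$, which is thus an embedding too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:proj}]
Let $I$, respectively $J$, consist of the maps
\begin{equation}\label{eq:projgen}
\cF(\partial K\times h_n)\longrightarrow\cF(K\times h_n),
\end{equation}
where $\partial K\to K$ is a generating cofibration, respectively a generating acyclic cofibration, of spaces. Maps $\cF(K\times h_n)\to M$ correspond to maps $K\to M(n)$, which gives $(i)$. Condition $(ii)$ follows from Lemma \ref{l:embedding}, since filtered colimits are componentwise and every space is small relative to embeddings \cite[Lemma 2.4.1]{Hov}. Let $j\colon M\to N$ be a relative $J$-cell complex. Lifting against the fibration $M\to\ast$ gives a retraction $\rho$ of $j$. Lifting against the fibration $N^{[0,1]}\to N\times N$ gives a homotopy from $j\rho$ to the identity. This proves $(iii)$.
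\end{proof}

\subsection{Relative left properness}\label{ss:proper}

Left properness \textit{relative to} a class of objects means that a weak equivalence between objects of the class remains a weak equivalence after pushout along any cofibration. We consider two situations at once:
\begin{itemize}
\item[$(a)$] the operad $P$ is cofibrant, and we put $Z=\emptyset$;
\item[$(b)$] the operad $P_{>0}$ is cofibrant, and we put $Z=P(0)$.
\end{itemize}
Let $\mathcal S$ be the class of bimodules, or of $P$-algebras in $Seq$, for which the canonical map $Z\to M$ is a cofibration of sequences. In case $(a)$ these are the componentwise cofibrant objects. The same is true in case $(b)$ if $P(0)=\ast$, and in particular if $P$ is Reedy cofibrant.

\begin{thm}\label{t:proper}
The model category $\Sigma\cC$ is right proper. If $O$ is componentwise cofibrant, then $\Sigma\Ibimod_O$ is left proper. If $Q$ is componentwise cofibrant and $P$ satisfies $(a)$ or $(b)$, then $\Sigma\Bimod_{P\,;\,Q}$ is left proper relative to $\mathcal S$.
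\end{thm}

\begin{pro}\label{p:transfer}
Assume $(a)$ or $(b)$. Consider a commutative square in $Alg_P(Seq)$, as on the left below, where $f$ is a weak equivalence between objects of $\mathcal S$. It factors in $Alg_P(Seq)$ as on the right, with $g$ a weak equivalence and $X\to C$ an acyclic fibration of sequences.
\[
\xymatrix{A\ar[r]\ar[d]_f&C\ar[d]\\ B\ar[r]&D}
\hspace{60pt}
\xymatrix{A\ar[r]\ar[d]_f&X\ar@{->>}[r]^{\simeq}\ar[d]_g^{\simeq}&C\ar[d]\\ B\ar[r]&Y\ar[r]&D}
\]
\end{pro}

\begin{proof}[Proof of Theorem \ref{t:proper}]
Pullbacks and fibrations are componentwise, so right properness is inherited from spaces. If $Q$ or $O$ is componentwise cofibrant, then $\partial K\times h_n\to K\times h_n$ is a cofibration of sequences. For infinitesimal bimodules all colimits are componentwise. Their cofibrations are therefore cofibrations of sequences, and left properness is inherited as well.

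For bimodules, consider a pushout square as above, with $A\to C$ a cofibration, and apply $U$. By Lemma \ref{l:adjoint} the square remains a pushout, and the maps \eqref{eq:projgen} become free maps on cofibrations of sequences. Hence $A\to C$ lifts in $Alg_P(Seq)$ against acyclic fibrations. Now factor the square by Proposition \ref{p:transfer}. The map $X\to C$ has a section $s$ under $A$. The maps $gs$ and $B\to Y$ induce a map $D\to Y$, which is a section of $Y\to D$ by the universal property of $D$. So $C\to D$ is a retract of the weak equivalence $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:transfer}]
We first construct $X$ and $Y$ as sequences, and then the actions.

\medskip
\noindent\textbf{The underlying sequences.} Choose successively three factorizations in $Seq$:
\[
A\rightarrowtail C'\xrightarrow{\ \simeq\ }C,\qquad
B\cup_AC'\overset{\simeq}{\rightarrowtail}Y\twoheadrightarrow D,\qquad
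C'\overset{\simeq}{\rightarrowtail}X\twoheadrightarrow C\times_DY.
\]
Then $A\to X$ and $B\to Y$ are cofibrations, and $X\to C$ is an acyclic fibration. The map $C'\to B\cup_AC'$ is a weak equivalence by left properness of spaces. Hence so is $g\colon X\to Y$.

For $k\ge1$, let $\partial X^{\otimes k}\subseteq X^{\otimes k}$ consist of the points having at least one factor in $Z$, and similarly for $A$, $B$, $Y$. Put
\[
X_k=A^{\otimes k}\cup\partial X^{\otimes k},\qquad Y_k=B^{\otimes k}\cup\partial Y^{\otimes k}.
\]
The inclusion $X_k\to X^{\otimes k}$ is a cofibration. To see this, interpolate by the subsequences $(X^{\otimes i}\otimes A^{\otimes k-i})\cup\partial X^{\otimes k}$. The $i$-th inclusion is a pushout of the pushout product of $i-1$ copies of $Z\to X$, one copy of $A\to X$ and $k-i$ copies of $Z\to A$. Likewise $Y_k\to Y^{\otimes k}$ is a cofibration.

The maps $f$ and $g$ are weak equivalences between cofibrant and fibrant objects under $Z$, so they are homotopy equivalences relative to $Z$. They thus induce homotopy equivalences on $(-)^{\otimes k}$ and on $\partial(-)^{\otimes k}$. Now $X_k$ is the pushout of $\partial X^{\otimes k}$ along the cofibration $\partial A^{\otimes k}\to A^{\otimes k}$, and similarly for $Y_k$. By the gluing lemma, $X_k\to Y_k$ is a weak equivalence. Using left properness of spaces once more, we see that
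\begin{equation}\label{eq:pairs}
Y_k\cup_{X_k}X^{\otimes k}\longrightarrow Y^{\otimes k}
\end{equation}
is a weak equivalence between cofibrant objects under $Y_k$.

\medskip
\noindent\textbf{The operad of compatible operations.} Let $W(k)$ be the space of triples
\[
(p,x,y)\in P(k)\times\Map(X^{\otimes k},X)\times\Map(Y^{\otimes k},Y)
\]
such that all maps of the factored diagram commute with the $k$-ary operations $x$ on $X$, $y$ on $Y$, and $p$ on $A$, $B$, $C$, $D$. This is a suboperad of $P\times End_X\times End_Y$. The projection $\pi\colon W\to P$ is a homeomorphism in arity zero, by which we identify $W(0)$ with $P(0)$. To prove the proposition, it suffices to find an operad section of $\pi$.

For $k\ge1$, a \textit{partial section of order $k$} is a family of equivariant sections $\sigma\colon P(n)\to W(n)$, $n<k$, that preserves the unit and the compositions $\circ_i$ whenever all the arities involved are less than $k$. Given such a family, put
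\[
W^\sigma(k)=\{\,w\in W(k)\ |\ w\circ_iz\in\sigma(P(k-1))\text{ for all }i\in[k],\ z\in Z\,\}.
\]
In case $(a)$ this is all of $W(k)$, and no $\sigma$ is needed in the next step.

\medskip
\noindent\textbf{The map $W^\sigma(k)\to P(k)$ is an acyclic fibration.} For $(p,x,y)\in W^\sigma(k)$, the restriction of $x$ to $X_k$ is prescribed by $p$. On $A^{\otimes k}$ it is the action of $p$. On the points whose $i$-th factor is $z\in Z$, it is the action of $\sigma(p\circ_iz)$ on the other factors. For every $p\in P(k)$, these prescriptions agree on the overlaps of the $k+1$ closed pieces of $X_k$, because $\sigma$ takes values in $W$ and commutes with the insertion of elements of $Z$. So they define a map $x_p\colon X_k\to X$, depending continuously on $p$. In the same way we get $y_p\colon Y_k\to Y$. Since $\sigma$ takes values in $W$, these maps cover the actions of $p$ on $C$ and on $D$, and $gx_p=y_pg^{\otimes k}$.

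Let $E_X$, $E$ and $E_Y$ be the spaces of pairs formed by a point $p\in P(k)$ and a diagonal filler in the first, second and third square below. Each lower map is the projection to $C^{\otimes k}$ or $D^{\otimes k}$ followed by the action of $p$.
\[
\xymatrix{X_k\ar[r]^{x_p}\ar[d]&X\ar@{->>}[d]^{\simeq}\\ X^{\otimes k}\ar[r]\ar@{-->}[ur]^x&C}
\hspace{40pt}
\xymatrix{X_k\ar[r]^{gx_p}\ar[d]&Y\ar@{->>}[d]\\ X^{\otimes k}\ar[r]\ar@{-->}[ur]&D}
\hspace{40pt}
\xymatrix{Y_k\ar[r]^{y_p}\ar[d]&Y\ar@{->>}[d]\\ Y^{\otimes k}\ar[r]\ar@{-->}[ur]^y&D}
\]
By definition, $W^\sigma(k)=E_X\times_EE_Y$ for the maps $x\mapsto gx$ and $y\mapsto yg^{\otimes k}$.

The projections of the three spaces to $P(k)$ are pullbacks of maps of the form \eqref{eq:sm7}. So they are fibrations, and $E_X\to P(k)$ is acyclic. The map $E_X\to E$ is a fibration for the same reason, using $X_k\to X^{\otimes k}$ and $X\to C\times_DY$. On the fibers over $p$, the map $E_Y\to E$ is obtained by mapping \eqref{eq:pairs} into $Y$, in the category of sequences under $Y_k$ and over $D$. There, \eqref{eq:pairs} is a weak equivalence of cofibrant objects and $Y$ is fibrant. So $E_Y\to E$ is a weak equivalence on each fiber, and hence a weak equivalence.

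By right properness of spaces, $W^\sigma(k)\to E_X\to P(k)$ is a composite of weak equivalences. The same map is the composite of the fibrations $W^\sigma(k)\to E_Y\to P(k)$.

\medskip
\noindent\textbf{Construction of the section.} In case $(a)$, we have shown that $\pi$ is an acyclic fibration onto a cofibrant operad, and we are done.

In case $(b)$ there is a unique partial section of order $1$, and it suffices to extend any $\sigma$ from order $k$ to order $k+1$. The spaces $\sigma(P(1)),\dots,\sigma(P(k-1)),W^\sigma(k)$ contain the unit and are stable under permutations. They are also stable under the compositions whose result has arity at most $k$. Indeed, suppose that $v$ and $w$ lie in these spaces and that $v\circ_iw$ has arity $k$. By associativity, inserting $z\in Z$ in this composite gives an element of the form $(v\circ_jz)\circ_{i'}w$ or $v\circ_i(w\circ_jz)$. The term in parentheses lies in the image of $\sigma$. So does the whole expression if the other term has arity less than $k$. Otherwise we have the second form, with $v\in W^\sigma(k)$ and $w\circ_jz\in Z$, and the definition of $W^\sigma(k)$ gives the same conclusion.

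Composition with elements of positive arity never lowers the arity. We therefore obtain an operad
\[
\emptyset,\ \ \sigma(P(1)),\ \dots,\ \sigma(P(k-1)),\ \ W^\sigma(k),\ \ P(k+1),\ \ P(k+2),\ \dots
\]
in which a composite is computed in $W$ if it has arity at most $k$, and in $P$, after applying $\pi$, otherwise. Its projection to $P_{>0}$ is an acyclic fibration by the previous step, and so has a section. In arity $k$ this section extends $\sigma$ compatibly with compositions of positive arities. It is compatible with the insertion of elements of $P(0)$ by the definition of $W^\sigma(k)$.
\end{proof}

\subsection{The extension/restriction adjunction}\label{ss:ext}

Let $\phi$ denote a pair of operad maps $P\to P'$, $Q\to Q'$, or an operad map $O\to O'$. Primes indicate the objects attached to the target operads. The restriction $\phi^*\colon\cC'\to\cC$ does not change underlying sequences. Its left adjoint sends $M$ to the reflexive coequalizer $\phi_!M$ of $\bT'\bT M\rightrightarrows\bT'M$, and $\phi_!\bT X=\bT'X$.

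\begin{thm}\label{t:ext}
Suppose that $\phi$ consists of weak equivalences, that $P$, $P'$ are $\Sigma$-cofibrant, and that $Q$, $Q'$, respectively $O$, $O'$, are well-pointed. Then $\phi_!\colon\Sigma\cC\rightleftarrows\Sigma\cC'\colon\phi^*$ is a Quillen equivalence.
\end{thm}

A simplicial space is \textit{good} if its degeneracies are closed Hurewicz cofibrations. We use the classical fact that a levelwise weak equivalence of good simplicial spaces realizes to a weak equivalence (\cite[Proposition A.1(iv)]{Seg} and \cite[Theorem 2.2]{ERW}).

\begin{proof}
The functor $\phi^*$ preserves fibrations and creates weak equivalences. So it is enough to show that the unit $\eta_M\colon M\to\phi^*\phi_!M$ is a weak equivalence for cofibrant $M$ \cite[Corollary 1.3.16]{Hov}.

\medskip
\noindent\textbf{Free objects.} For any sequence $X$, the map $N=\coprod_nX(n)\times h_n\to N'=\coprod_nX(n)\times h'_n$ is a weak equivalence. So is $P(k)\times N^{\otimes k}\to P'(k)\times (N')^{\otimes k}$. Both sides are principal $\Sigma_k$-coverings of their orbit spaces, since $P(k)$ and $P'(k)$ are free Hausdorff $\Sigma_k$-spaces. Hence $\bT X\to\bT'X$ is a weak equivalence.

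\medskip
\noindent\textbf{Bar constructions.} Let $BM=|\bT\bT^\bullet M|$ be the monadic bar construction. Its augmentation $\epsilon\colon BM\to M$ is a map in $\cC$, and the extra degeneracy makes it a componentwise homotopy equivalence \cite[Sections 9 and 11]{May}. The coequalizer formula shows that $\phi_!$ commutes with realization. Thus $\eta_{BM}$ is the realization of the levelwise weak equivalence $\bT\bT^\bullet M\to\bT'\bT^\bullet M$.

Both sides are good. First, $X\to\bT X$ is a closed Hurewicz cofibration, because it is the inclusion of $X(n)$, at the units, in the summand $P(1)\times X(n)\times Q(1)^n$, respectively $X(n)\times O(1)^{n+1}$. Second, $\bT$ and $\bT'$ preserve closed Hurewicz cofibrations. They preserve closed embeddings, as products, sums and quotients by finite groups do. A closed embedding $A\subseteq X$ is a Hurewicz cofibration if and only if there are a function $u\colon X\to[0,1]$ with zero set $A$ and a homotopy $H_t$ relative to $A$, with $H_0=id$ and $H_1(\{u<1\})\subseteq A$ \cite[Section 5.4]{tD}. Such data on $\bT X$ are given by $\bT H_t$ and by the maximum of $u$ over the finitely many coordinates in $X$ of a point (zero if there are none). The same applies to $\bT'$. Consequently $\eta_{BM}$ is a weak equivalence.

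\medskip
\noindent\textbf{Cofibrant objects.} If $M$ is cofibrant then, all objects being fibrant, there are a map $s\colon M\to BM$ and a homotopy $M\to M^{[0,1]}$ in $\cC$ from $\epsilon s$ to the identity. The functor $\phi_!$ preserves such homotopies, since $\phi^*$ preserves cotensors. So $\eta_M$ is a retract of $\eta_{BM}$ in the homotopy category of sequences, and it is a weak equivalence.
\end{proof}

\begin{rmk}\label{r:empty}
Suppose that $P$, $P'$, $Q$, $Q'$ are empty in arity zero. The bimodules with $M(0)=\emptyset$ form the slice category over $(\emptyset,\ast,\ast,\dots)$, so they inherit the projective structure. For them, the theorem holds when all four operads are merely well-pointed. Indeed, the sequences $N$ and $N'$ arising from the bar construction are empty in arity zero. The group $\Sigma_k$ then permutes the nonempty summands of $N^{\otimes k}$ and $(N')^{\otimes k}$ freely, which gives the required coverings. The rest of the proof is unchanged.
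\end{rmk}

\section{The Reedy model category of (infinitesimal) bimodules}

In this section $Q$ and $O$ are reduced. An inclusion $S\subseteq[n]$, labelled by units and by the point of arity zero, is a morphism of $\cR$. We write $x\mapsto x|_S$ for its action. Composition with it identifies $\cR^+(m,S)$ with the union of the summands of $\cR(m,n)$ having image $S$. Precomposition with a morphism of $\cR^+$ does not change the image, so in $\cE^+$ we have
\begin{equation}\label{eq:split}
Vh_n=\coprod_{S\subseteq[n]}h_S^+,\qquad\text{and therefore}\qquad G(X)(n)=\prod_{S\subseteq[n]}X(S).
\end{equation}

The \textit{matching object} of $M$ is $\cM(M)(n)=\lim_{S\subsetneq[n]}M(S)$. A map $M\to N$ is a \textit{Reedy fibration} if all the maps
\begin{equation}\label{eq:matching}
M(n)\longrightarrow\cM(M)(n)\times_{\cM(N)(n)}N(n)
\end{equation}
are fibrations. The theory of diagrams over inverse categories \cite[Section 5.1]{Hov}, applied to the cubes $S\mapsto M(S)$, gives two facts. A Reedy fibration is a componentwise fibration, and it is a weak equivalence if and only if all the maps \eqref{eq:matching} are acyclic.

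\subsection{The model category structure}\label{ss:reedy}

\begin{thm}\label{t:reedy}
The weak equivalences and the Reedy fibrations define a cofibrantly generated model structure $\Lambda\cC$ on $\cC$, and $V\colon\Lambda\cC\rightleftarrows\Sigma\cC^+\colon G$ is a Quillen adjunction.
\end{thm}

In the language of \cite{DFT}, this is the structure transferred from $\Lambda$-sequences.

\begin{proof}
Let $\partial h_n=\mathrm{colim}_{S\subsetneq[n]}h_S$, so that $\Map_\cE(\partial h_n,M)=\cM(M)(n)$. For $\partial K\to K$ as in \eqref{eq:projgen}, let $I$ and $J$ now consist of the maps
\begin{equation}\label{eq:reedygen}
\cF\big(\partial K\times h_n\cup_{\partial K\times\partial h_n}K\times\partial h_n\big)\longrightarrow\cF(K\times h_n).
\end{equation}
A map is $J$-injective, respectively $I$-injective, when the maps \eqref{eq:matching} are fibrations, respectively acyclic fibrations. This gives condition $(i)$ of Section \ref{ss:proj}.

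By \eqref{eq:split} we have $Vh_n=V\partial h_n\sqcup h_n^+$. So $V$ takes \eqref{eq:reedygen} to the coproduct of an identity map with $\cF(\partial K\times h_n^+)\to\cF(K\times h_n^+)$. Since $V$ preserves colimits, it takes $I$-cofibrations to cofibrations of $\Sigma\cC^+$, and relative $J$-cell complexes to acyclic cofibrations. This gives $(iii)$ and the Quillen adjunction. It also shows, by Lemma \ref{l:embedding}, that $I$-cofibrations are componentwise embeddings. The set of maps from the domain of \eqref{eq:reedygen} to $M$ is a finite limit of sets of maps from $K$ or $\partial K$ to components of $M$, so $(ii)$ follows as before.
\end{proof}

\subsection{A Reedy fibrant replacement functor}\label{ss:fibrant}

For $M\in\cC$ and $k\ge-1$, put $N^k=(GV)^{k+1}M\in\cC$. By \eqref{eq:split}, for $k\ge0$ we have
\[
N^k(n)=\prod_{[n]\supseteq S_0\supseteq\dots\supseteq S_k}M(S_k).
\]
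The unit of the adjunction provides cofaces $d^0,\dots,d^k\colon N^{k-1}\to N^k$ in $\cC$. We define the subobject
\[
M^f=\Big\{(x_k)\in\prod_{k\ge0}(N^k)^{\Delta^k}\ \Big|\ x_k\circ d^i=d^i\circ x_{k-1}\text{ for }k\ge1,\ 0\le i\le k\Big\}.
\]
Thus $M^f(n)$ is the unnormalized Bousfield--Kan homotopy limit of the cube $S\mapsto M(S)$. There is a natural map $M\to M^f$ in $\cC$, which sends $x$ to the constant simplices at the points $(d^0)^{k+1}x$.

\begin{thm}\label{t:fibrant}
The object $M^f$ is Reedy fibrant, and $M\to M^f$ is a componentwise homotopy equivalence.
\end{thm}

\begin{proof}
For $k\ge0$ the object $N^k$ is Reedy fibrant, because $G$ is right Quillen and every object of $\Sigma\cC^+$ is fibrant. Matching objects commute with cotensors, so $(N^k)^{\Delta^k}\to(N^k)^{\partial\Delta^k}$ is a Reedy fibration by \eqref{eq:sm7}. Choosing $x_0,x_1,\dots$ in turn presents $M^f\to\ast$ as the limit of a tower of pullbacks of these maps. Hence $M^f$ is Reedy fibrant.

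The counit gives maps of sequences $s\colon N^k\to N^{k-1}$ with $sd^0=id$ and $sd^{i+1}=d^is$. The map $(x_k)\mapsto sx_0$ is a retraction of $M\to M^f$. In barycentric coordinates, the formula
\[
H_t(x)_k(u_0,\dots,u_k)=s\,x_{k+1}\big(t,(1-t)u_0,\dots,(1-t)u_k\big)
\]
defines a homotopy from the identity of $M^f$ to the composite $M^f\to M\to M^f$.
\end{proof}

\subsection{Characterization of Reedy cofibrations}\label{ss:cof}

\begin{thm}\label{t:cof}
A map $i\colon M\to N$ is a cofibration in $\Lambda\cC$ if and only if $Vi$ is a cofibration in $\Sigma\cC^+$.
\end{thm}

\begin{proof}
One implication is part of Theorem \ref{t:reedy}. Assume that $Vi$ is a cofibration, and factor $i$ as a Reedy cofibration $j\colon M\to L$ followed by an acyclic Reedy fibration $\pi\colon L\to N$. It suffices to find a section of $\pi$ under $M$, for then $i$ is a retract of $j$.

Call a section $\sigma\colon VN\to VL$ under $VM$ a \textit{$k$-section} if $\sigma(x)|_S=\sigma(x|_S)$ for all $x$ of arity less than $k$ and all $S$. A $0$-section exists by the lifting property of $Vi$. Given a $k$-section $\sigma$, put $L^\sigma(n)=L(n)$ for $n>k$, and
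\[
L^\sigma(n)=\{\,x\in L(n)\ |\ x|_S\in\sigma(N(S))\text{ whenever }|S|<k\,\}\qquad\text{for }n\le k.
\]
This sequence contains $j(M)=\sigma i(M)$, and it is a subobject of $VL$. Indeed, the operations of $\cC^+$ never lower the arity. Moreover, restricting the result of such an operation to $S$ amounts to applying an operation of $\cC^+$ to restrictions of the arguments to sets of size at most $|S|$. For the action of $\cR^+$ this is the factorization of a morphism through its image. For the action of $P$ it is the formula $p(x_1,\dots,x_m)|_S=p(x_1|_{S_1},\dots,x_m|_{S_m})$, where $S_a$ is the part of $S$ in the $a$-th block of inputs.

The map $L^\sigma\to VN$ is a componentwise acyclic fibration. In arities less than $k$ it is a homeomorphism with inverse $\sigma$, and in arities greater than $k$ it is $\pi$. In arity $k$ it is the pullback of the map \eqref{eq:matching} for $\pi$ along $x\mapsto\big((\sigma(x|_S))_{S\subsetneq[k]},x\big)$. So it has a section under $VM$. By construction, this is a $(k+1)$-section that agrees with $\sigma$ in arities less than $k$.

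These sections stabilize in each arity. Their limit is a map in $\cC^+$ that commutes with all restrictions. Since $\cR$ is generated by $\cR^+$ and the inclusions, it is a map in $\cC$.
\end{proof}

\subsection{The connection between the two model structures}\label{ss:comparison}

\begin{thm}\label{t:comparison}
The identity functors form a Quillen equivalence $\Sigma\cC\rightleftarrows\Lambda\cC$, and the derived mapping spaces satisfy $\Sigma\cC^h(M,N)\simeq\Lambda\cC^h(M,N)$ for all $M$ and $N$. Theorems \ref{t:proper} and \ref{t:ext} remain true for the Reedy structures.
\end{thm}

\begin{proof}
The weak equivalences coincide and Reedy fibrations are projective fibrations, which gives the Quillen equivalence. Both structures are topological by \eqref{eq:sm7}. A projectively cofibrant replacement $M^c$ is cofibrant in both, and $N^f$ is fibrant in both. So $\Map_\cC(M^c,N^f)$ computes both derived mapping spaces.

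Right properness passes to $\Lambda\cC$ because it has fewer fibrations. The functor $V$ preserves cofibrations and pushouts, and it does not change underlying sequences. So (relative) left properness follows from Theorem \ref{t:proper} for $\Sigma\cC^+$.

Finally, $\phi^*$ does not change the maps \eqref{eq:matching}, so it is right Quillen for the Reedy structures. It is a Quillen equivalence by Theorem \ref{t:ext}, the first assertion, and the two-out-of-three property of Quillen equivalences.
\end{proof}

\subsection{The subcategory of reduced bimodules}\label{ss:reduced}

\begin{pro}
If $P$ and $Q$ are reduced, then the bimodules with $M(0)=\ast$ inherit the Reedy model structure. Weak equivalences $P\to P'$ and $Q\to Q'$ of well-pointed reduced operads induce a Quillen equivalence between these subcategories.
\end{pro}

\begin{proof}
The functor $M\mapsto M(0)$, with values in $P$-algebras in spaces, preserves limits. It preserves colimits by the argument of Lemma \ref{l:adjoint}. The point is both the initial and the terminal $P$-algebra, so the subcategory is closed under limits and colimits. The generators \eqref{eq:reedygen} with $n\ge1$ are isomorphisms in arity zero, and those with $n=0$ lift against all maps of reduced bimodules. The small object argument for $n\ge1$ thus gives both factorizations inside the subcategory, which proves the first assertion.

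The functor $\phi_!$ preserves reduced objects, since $M(0)$ generates the $P'$-algebra $(\phi_!M)(0)$. It remains to examine the unit at a Reedy cofibrant reduced $M$. By \eqref{eq:split}, $G$ commutes with $\phi^*$, so $V$ commutes with $\phi_!$ and we may examine the unit at $VM$ instead. Deleting arity zero identifies reduced $(P\text{-}Q_{>0})$-bimodules with the $(P_{>0}\text{-}Q_{>0})$-bimodules that are empty in arity zero; the inverse sets $p(\dots,\ast,\dots)=(p\circ_i\ast)(\dots)$. This identification respects acyclic fibrations and $\phi^*$, hence also cofibrant objects and $\phi_!$. Remark \ref{r:empty} now shows that the unit is a weak equivalence.
\end{proof}

\end{document}
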